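\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Thouless Formula\\ for Random Unitary Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Joye's Thouless formula for five-diagonal
unitary matrices with random phases. It covers every non zero value of the
spectral parameter, including all points of the unit circle. The squared
Hilbert--Schmidt norm of the transfer matrix is written exactly in terms of the
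characteristic polynomials of four finite unitary matrices. The formula then
follows from the power series of the logarithm off the circle, and from an
exchange of two infima on it. No subharmonic functions, orthogonal polynomials
or limits of eigenvalue counting measures are needed.
\end{abstract}

\section{Introduction}

The long time behaviour of a periodically driven quantum system is governed by
the unitary operator that propagates it over one period. For an electron in a
metallic ring driven by a magnetic flux, Blatter and Browne \cite{bb} modelled
this operator by a five-diagonal unitary matrix with random phases. Bourget,
Howland and Joye \cite{bhj} developed the spectral theory of such matrices,
which are close relatives of the CMV matrices \cite{cmv} attached to orthogonal
polynomials on the unit circle. Joye \cite[Theorem 4.1]{j} then expressed their
Lyapunov exponent through the logarithmic potential of their density of states.
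This is the unitary counterpart of a formula of Herbert and Jones \cite{hj} and
Thouless \cite{t}, established rigorously for Schr\"odinger operators in
\cite{as,cs}.

The proofs known to us that reach every point of the spectrum have two stages.
The formula is first obtained away from the real axis or the unit circle. It is
then extended by the argument of Craig and Simon \cite{cs}: both sides are
shown to be subharmonic, and subharmonic functions that agree almost everywhere
are equal. See \cite[Theorem 1.4.14]{u} for a recent account. In \cite{j}, the
first stage uses boxes with end points of either parity, boundary vectors that
depend on the spectral parameter, the identification of four polynomials by
their zeros and leading coefficients, and the almost sure convergence of
eigenvalue counting measures. For orthogonal polynomials on the circle, the
formula is found in Geronimo and Teplyaev \cite{gt} and in Simon
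\cite[Theorems 10.5.8 and 10.5.26]{s2}. Simon's first stage, sketched in
\cite[Section 6]{s1}, is the shortest we know of. It relies on the expression
of the transfer matrix by polynomials of the first and second kind, and on the
existence of a common limiting distribution of their zeros, carried by the
circle.

Our aim is to prove Joye's theorem without these tools. We keep Thouless' idea
that entries of the transfer matrix are characteristic polynomials. In a
suitable fixed orthonormal basis, one column operation gives all four entries
of the $n$-step transfer matrix $\Phi_n$, and hence its Hilbert--Schmidt norm:
\begin{equation}\label{key}
\|\Phi_n(e^{\eps+i\lambda})\|^2=\frac{1}{4t^{4n}}\sum_{\sigma,\tau=\pm1}\
\prod_{l=1}^{2n}\bigl(2\cosh\eps-2\cos(\lambda-\lambda_l^{\sigma\tau})\bigr).
\end{equation}
Here $t$ is the transmission coefficient, and the $e^{i\lambda_l^{\sigma\tau}}$
are the eigenvalues of four unitary truncations to the same box. This identity
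takes care of both stages. For $\eps\neq0$, expanding the logarithm of each
factor gives the formula with an explicit error of order $1/n$. Moreover, each
factor increases with $|\eps|$, so the limit $\eps\to0$ is an infimum. The limit
$n\to\infty$ defining the Lyapunov exponent is an infimum as well, and two
infima can always be exchanged. Apart from basic linear algebra, integration
and functional calculus, we use only the subadditive ergodic theorem, which is
already needed to define the Lyapunov exponent.

The algebraic part has close precedents. Four boundary conditions are used in
\cite{j}, and unitary truncations by boundary phases such as ours are used by
Hamza, Joye and Stolz \cite{hjs}. Closest is Kr\"uger \cite[Sections 3 and
4]{kr}, who uses the tridiagonal form of the CMV eigenvalue equation. In order
to estimate Green's functions, he also relates the Szeg\H{o} transfer matrix,
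by way of orthogonal polynomials, to four determinants with pairwise opposite
boundary phases; see also \cite{w}. Lemma \ref{norm} below is a version of that
relation for the present model, with a direct proof. On the analytic side,
Lemma \ref{mom} is the classical method of moments, and the inequality behind
our monotonicity occurs in \cite[Corollary 4.1]{j}, where it is applied to the
potential once the formula is known. What we have not found in earlier work is
the use of the monotonicity of (\ref{key}) at finite $n$ to prove the formula
on the spectrum.

Section 2 describes the model, and Section 3 the density of states and the four
truncations. The Thouless formula is stated and proven in Section 4. The
Appendix checks that our operator and transfer matrices are those of \cite{j}.

\section{The Model}

Let $\{\ffi_k\}_{k\in\Z}$ be the canonical basis of $l^2(\Z)$. Fix
$r,t\in\,]0,1[$ with $r^2+t^2=1$, so that
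\[
R=\begin{pmatrix} r& it\\ it& r\end{pmatrix}
\]
is unitary. Let $A$ act as $R$ on each pair of sites $\{2k-1,2k\}$, and let $B$
act as $R$ on each pair $\{2k,2k+1\}$. Given random phases $\eta_k^\omega$ in
$\T={\mathbb R}/2\pi\Z$, we set
\begin{equation}\label{model}
U_\omega=AD_\omega B,\qquad D_\omega\ffi_k=e^{-i\eta_k^\omega}\ffi_k .
\end{equation}
This operator is unitary and five-diagonal. We often omit $\omega$ from the
notation.

\subsection{Ergodic properties}

Our only assumption is that the probability space carries an invertible,
measure preserving, ergodic map $S$ such that
\begin{equation}\label{erg}
\eta_k^{S\omega}=\eta_{k+2}^{\omega},\qquad k\in\Z .
\end{equation}
Thus $U_{S\omega}$ is the translate of $U_\omega$ by two sites. In \cite{j} one
has $\eta_k=\theta_k+\theta_{k-1}+\alpha_k-\alpha_{k-1}$ with i.i.d.\ pairs
$(\theta_k,\alpha_k)$, and (\ref{erg}) holds when $S$ shifts the index of these
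pairs by two.

\subsection{Lyapunov Exponent}

Let $z\in\C\setminus\{0\}$. For an arbitrary sequence $\psi=(c_k)_{k\in\Z}$,
the equation $U\psi=z\psi$ is equivalent to
\begin{equation}\label{tri}
J\psi=0,\qquad\mbox{where } J=zA^*-DB .
\end{equation}
The matrix $J$ is tridiagonal, and
\begin{equation}\label{off}
|J_{j,j+1}|=|J_{j+1,j}|=
\begin{cases} t|z| & \mbox{if $j$ is odd,}\\ t & \mbox{if $j$ is even.}\end{cases}
\end{equation}
As these entries do not vanish, each $(c_0,c_1)\in\C^2$ extends to exactly one
solution. The transfer matrices $\Phi_n(z)=\Phi_n^\omega(z)$ are defined by
\begin{equation}\label{transfer}
\begin{pmatrix}c_{2n}\\ c_{2n+1}\end{pmatrix}
=\Phi_n(z)\begin{pmatrix}c_0\\ c_1\end{pmatrix}.
\end{equation}
They satisfy $\Phi^\omega_{n+m}=\Phi_m^{S^n\omega}\Phi_n^\omega$. For fixed
$z$, the matrix $\Phi_1^\omega$ and its inverse are bounded uniformly in
$\omega$.

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, which is
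submultiplicative. The subadditive ergodic theorem \cite{ki} (see \cite{fk} for
matrix products) states that if $g_n$ are integrable functions with
$g_{n+m}\leq g_n+g_m\circ S^n$, then $g_n/n$ converges almost surely to
$\lim_n\E(g_n)/n=\inf_n\E(g_n)/n$. Hence the Lyapunov exponent
$\gamma(z)=\lim_{n\to\infty}\frac1n\ln\|\Phi_n(z)\|$ exists almost surely, and
\begin{equation}\label{lyap}
\gamma(z)=\lim_{n\to\infty}\gamma_n(z)=\inf_{n\geq1}\gamma_n(z),
\qquad\mbox{where }\gamma_n(z)=\frac1n\,\E\ln\|\Phi_n(z)\| .
\end{equation}
Any other matrix norm gives the same $\gamma(z)$.

\section{Density of States}

As in \cite{j}, we average the spectral measures of two consecutive sites.

\medskip\noindent
{\bf Definition:} {\em The density of states $dk$ is the probability measure on
$\T$ such that, for all continuous $f$ on the unit circle $S^1$,}
\[
\int_\T f(e^{i\lambda})\,dk(\lambda)=\tfrac12\,
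\E\bigl[\bra\ffi_0|f(U)\ffi_0\ket+\bra\ffi_1|f(U)\ffi_1\ket\bigr].
\]

For $n\geq1$, let $\chi_n$ be the projector on the subspace $l^2([1,2n])$. By
(\ref{erg}), $\E\bra\ffi_j|f(U)\ffi_j\ket$ depends only on the parity of $j$,
so that
\begin{equation}\label{mean}
\E\tr(\chi_nf(U)\chi_n)=2n\int_\T f(e^{i\lambda})\,dk(\lambda).
\end{equation}

The operators $A$ and $D$ leave $l^2([1,2n])$ invariant, and we call their
restrictions $A_n$ and $D_n$. Two blocks of $B$ are cut by the ends of the box.
We replace each of them by one of the eigenvalues $r\pm it$ of $R$. That is,
for $\sigma,\tau=\pm1$ we define on $l^2([1,2n])$
\begin{equation}\label{trunc}
B_n^{\sigma\tau}=(r+i\sigma t)\oplus
\underbrace{R\oplus\cdots\oplus R}_{n-1}\oplus\,(r+i\tau t),
\qquad V_n^{\sigma\tau}=A_nD_nB_n^{\sigma\tau}.
\end{equation}
This corresponds to the boundary conditions $c_0=\sigma c_1$ and
$c_{2n+1}=\tau c_{2n}$. Since $|r\pm it|=1$, each $V_n^{\sigma\tau}$ is
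unitary. We denote its eigenvalues, repeated according to multiplicity, by
$e^{i\lambda_l^{\sigma\tau}}$, $l=1,\dots,2n$.

\begin{lem}\label{mom}
Let $V$ be any of the four matrices $V_n^{\sigma\tau}$. For all $m\geq1$,
\[
\bigl|\tr V^m-\tr(\chi_nU^m\chi_n)\bigr|\leq 8m .
\]
\end{lem}

\noindent{\bf Proof:}
By construction, $V\ffi_j=U\ffi_j$ for $2\leq j\leq 2n-1$. Suppose that
$2m\leq j\leq 2n+1-2m$. As $U$ is five-diagonal, the vectors
$\ffi_j,U\ffi_j,\dots,U^{m-1}\ffi_j$ are supported in $[2,2n-1]$, and therefore
$V^m\ffi_j=U^m\ffi_j$. Fewer than $4m$ indices $j\in[1,2n]$ remain, and each
contributes at most $2$ to the difference of the traces. \ep

\section{Thouless Formula}

The following is Theorem 4.1 of \cite{j}, stated for any phases that satisfy
(\ref{erg}).

\begin{thm}[Thouless Formula]\label{main}
For every $z\in\C\setminus\{0\}$,
\begin{equation}\label{tf}
\gamma(z)=2\int_\T\ln|z-e^{i\lambda'}|\,dk(\lambda')+\ln(1/t^2)-\ln|z| .
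\end{equation}
\end{thm}

\noindent{\bf Remarks:}\\
i) For $z\in S^1$, the finiteness of the integral is part of the conclusion.\\
ii) For $z\notin S^1$, the proof also gives the rate
$0\leq\gamma_n(z)-\gamma(z)\leq 8/(n\,|\ln|z||)$, whatever the value of $t$ and
the law of the phases.

\subsection{Proof of Thouless Formula}

We start with an identity that holds for every sequence of phases.

\begin{lem}\label{norm}
For all $n\geq1$ and $z\in\C\setminus\{0\}$,
\begin{equation}\label{hs}
\|\Phi_n(z)\|^2=\frac{1}{4t^{4n}|z|^{2n}}
\sum_{\sigma,\tau=\pm1}|\det(z-V_n^{\sigma\tau})|^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof:}
Fix $\sigma$ and $\tau$, and put
\[
K=A_n^*(z-V_n^{\sigma\tau})=zA_n^*-D_nB_n^{\sigma\tau}.
\]
Except for its first and last diagonal entries, $K$ agrees with the tridiagonal
matrix $J$ on $[1,2n]$. Let $\psi=(c_k)$ be the solution of $J\psi=0$ with
$(c_0,c_1)=(\sigma,1)$. Set $c=(c_1,\dots,c_{2n})^T$ and
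$\delta=c_{2n+1}-\tau c_{2n}$. Since
\begin{align*}
(B\psi)_1&=itc_0+rc_1=(r+i\sigma t)c_1,\\
(B\psi)_{2n}&=rc_{2n}+itc_{2n+1}=(r+i\tau t)c_{2n}+it\delta ,
\end{align*}
the rows $1,\dots,2n$ of $J\psi=0$ read
\[
Kc=it\,e^{-i\eta_{2n}}\delta\,\ffi_{2n}.
\]
Because $c_1=1$, replacing the first column of $K$ by $Kc$ does not change the
determinant. Expand along this new column. The only minor that occurs is
obtained by deleting the first column and the last row. It is triangular, with
diagonal entries $J_{j,j+1}$, $1\leq j\leq 2n-1$. By (\ref{off}),
\begin{equation}\label{det}
|\det(z-V_n^{\sigma\tau})|=|\det K|
=t|\delta|\,(t|z|)^n\,t^{n-1}=t^{2n}|z|^n|\delta| .
\end{equation}
Finally, the vectors $e_{\pm1}=(\pm1,1)^T/\sqrt2$ form an orthonormal basis of
$\C^2$, and $\delta=2\bra e_{-\tau}|\Phi_n(z)e_\sigma\ket$ by
(\ref{transfer}). Squaring (\ref{det}) and summing over $\sigma$ and $\tau$
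gives (\ref{hs}). \ep

Write $z=e^{\eps+i\lambda}$ with $\eps$ and $\lambda$ real. Then
\begin{equation}\label{cosh}
|z-e^{i\lambda'}|^2/|z|=2\cosh\eps-2\cos(\lambda-\lambda'),
\end{equation}
so (\ref{hs}) is the identity (\ref{key}) of the Introduction. For $w\in S^1$,
let $f_z(w)=\frac12\ln(|z-w|^2/|z|)$. The right hand side of (\ref{tf}) is
\[
\Gamma(z)=\ln(1/t^2)+2\int_\T f_z(e^{i\lambda'})\,dk(\lambda').
\]

\medskip\noindent{\bf Off the unit circle.}
Let $\eps\neq0$ and $q=e^{-|\eps|-i\lambda}$. By (\ref{cosh}),
\[
f_z(w)=\frac{|\eps|}{2}+\ln|1-qw|
=\frac{|\eps|}{2}-\mathrm{Re}\sum_{m\geq1}\frac{q^m w^m}{m},
\]
and the series converges uniformly on $S^1$. Applying Lemma \ref{mom} term by
term, we get for all $\sigma$ and $\tau$
\begin{equation}\label{close}
\bigl|\tr f_z(V_n^{\sigma\tau})-\tr(\chi_nf_z(U)\chi_n)\bigr|
\leq 8\sum_{m\geq1}e^{-m|\eps|}\leq\frac{8}{|\eps|}.
\end{equation}
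Lemma \ref{norm} says that $t^{4n}\|\Phi_n(z)\|^2$ is the average of the four
numbers $\exp(2\tr f_z(V_n^{\sigma\tau}))$. It lies between the smallest and
the largest of them, so (\ref{close}) gives
\[
\bigl|\,\ln\|\Phi_n(z)\|-n\ln(1/t^2)-\tr(\chi_nf_z(U)\chi_n)\bigr|
\leq\frac{8}{|\eps|}.
\]
Take expectations, use (\ref{mean}) and divide by $n$. This yields
$|\gamma_n(z)-\Gamma(z)|\leq 8/(n|\eps|)$, and thus $\gamma(z)=\Gamma(z)$.

\medskip\noindent{\bf On the unit circle.}
Fix $\lambda$ and let $z_\eps=e^{\eps+i\lambda}$. By (\ref{key}) and
(\ref{cosh}), as $\eps\downarrow0$ the functions $\ln\|\Phi_n(z_\eps)\|$ and
$f_{z_\eps}$ decrease pointwise to $\ln\|\Phi_n(z_0)\|$ and $f_{z_0}$. For
fixed $n$ and $0<\eps\leq1$, they are bounded above by a constant. Monotone
convergence therefore gives
\[
\gamma_n(z_0)=\inf_{\eps>0}\gamma_n(z_\eps),\qquad
\Gamma(z_0)=\inf_{\eps>0}\Gamma(z_\eps),
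\]
where the second identity is understood in $[-\infty,\infty[$. Using
(\ref{lyap}) and the case just treated, we conclude that
\[
\gamma(z_0)=\inf_{n\geq1}\,\inf_{\eps>0}\gamma_n(z_\eps)
=\inf_{\eps>0}\,\inf_{n\geq1}\gamma_n(z_\eps)
=\inf_{\eps>0}\Gamma(z_\eps)=\Gamma(z_0).
\]
In particular $\Gamma(z_0)$ is finite, and Theorem \ref{main} is proven. \ep

\section{Appendix}

\noindent{\bf Agreement with the definitions of \cite{j}:}\\
Applying $B$, $D$ and $A$ in turn to the basis vectors gives
\begin{align*}
U\ffi_{2k}&=re^{-i\eta_{2k}}(it\ffi_{2k-1}+r\ffi_{2k})
+ite^{-i\eta_{2k+1}}(r\ffi_{2k+1}+it\ffi_{2k+2}),\\
U\ffi_{2k+1}&=ite^{-i\eta_{2k}}(it\ffi_{2k-1}+r\ffi_{2k})
+re^{-i\eta_{2k+1}}(r\ffi_{2k+1}+it\ffi_{2k+2}).
\end{align*}
These are the formulas that define $U_\omega$ in \cite[Section 2]{j}.

Next, put $a=e^{-i\eta_{2k-1}}/z$ and $b=ze^{i\eta_{2k}}$. The rows $2k-1$ and
$2k$ of (\ref{tri}) are
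\[
c_{2k}=-a\,c_{2k-2}+i\frac rt(a-1)c_{2k-1},\qquad
c_{2k+1}=-b\,c_{2k-1}+i\frac rt(1-b)c_{2k}.
\]
Substituting the first relation in the second, we find
$\Phi_n(z)=T(n)\cdots T(1)$ with
\[
T(k)=\begin{pmatrix}
-a & i\frac rt(a-1)\\[1mm]
i\frac rt(ab-a) & -\frac{b}{t^2}+\frac{r^2}{t^2}(ab+1-a)
\end{pmatrix},
\]
which is the transfer matrix of \cite[Section 2.2]{j}.

The exponent in \cite{j} is also given as a limit towards $-\infty$. Since
$|\det T(k)|=|ab|=1$, the $2\times2$ matrix
$\Phi_{-n}^\omega=(\Phi_n^{S^{-n}\omega})^{-1}$ has the same norm as
$\Phi_n^{S^{-n}\omega}$. The subadditive ergodic theorem for $S^{-1}$ then
shows that this limit is again the number $\gamma(z)$ of (\ref{lyap}).

\begin{thebibliography}{99}

\bibitem{as} J.~Avron, B.~Simon, Almost periodic Schr\"odinger operators II.
The integrated density of states, {\em Duke Math. J.} {\bf 50} (1983),
369--391.

\bibitem{bb} G.~Blatter, D.~Browne, Zener tunneling and localization in small
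conducting rings, {\em Phys. Rev. B} {\bf 37} (1988), 3856.

\bibitem{bhj} O.~Bourget, J.~S.~Howland, A.~Joye, Spectral analysis of unitary
band matrices, {\em Commun. Math. Phys.} {\bf 234} (2003), 191--227.

\bibitem{cmv} M.~J.~Cantero, L.~Moral, L.~Vel\'azquez, Five-diagonal matrices
and zeros of orthogonal polynomials on the unit circle, {\em Linear Algebra
Appl.} {\bf 362} (2003), 29--56.

\bibitem{cs} W.~Craig, B.~Simon, Subharmonicity of the Lyaponov index,
{\em Duke Math. J.} {\bf 50} (1983), 551--560.

\bibitem{fk} H.~Furstenberg, H.~Kesten, Products of random matrices,
{\em Ann. Math. Statist.} {\bf 31} (1960), 457--469.

\bibitem{gt} J.~S.~Geronimo, A.~Teplyaev, A difference equation arising from
the trigonometric moment problem having random reflection coefficients: an
operator theoretic approach, {\em J. Funct. Anal.} {\bf 123} (1994), 12--45.

\bibitem{hjs} E.~Hamza, A.~Joye, G.~Stolz, Dynamical localization for unitary
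Anderson models, {\em Math. Phys. Anal. Geom.} {\bf 12} (2009), 381--444;
arXiv:0903.0028.

\bibitem{hj} D.~C.~Herbert, R.~Jones, Localized states in disordered systems,
{\em J. Phys. C} {\bf 4} (1971), 1145--1161.

\bibitem{j} A.~Joye, Density of states and Thouless formula for random unitary
band matrices, {\em Ann. Henri Poincar\'e} {\bf 5} (2004), 347--379;
arXiv:math-ph/0303047. Numbering refers to the preprint.

\bibitem{ki} J.~F.~C.~Kingman, The ergodic theory of subadditive stochastic
processes, {\em J. Roy. Statist. Soc. Ser. B} {\bf 30} (1968), 499--510.

\bibitem{kr} H.~Kr\"uger, Orthogonal polynomials on the unit circle with
Verblunsky coefficients defined by the skew-shift, arXiv:1111.4019.

\bibitem{s1} B.~Simon, OPUC on one foot, {\em Bull. Amer. Math. Soc.} {\bf 42}
(2005), 431--460; arXiv:math/0502485.

\bibitem{s2} B.~Simon, {\em Orthogonal Polynomials on the Unit Circle, Part 2:
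Spectral Theory}, American Mathematical Society, Providence, RI, 2005.

\bibitem{t} D.~J.~Thouless, A relation between the density of states and range
of localization for one dimensional random systems, {\em J. Phys. C} {\bf 5}
(1972), 77--81.

\bibitem{u} A.~Ulliana, Two instances of chaos in deterministic and quantum
dynamical systems, arXiv:2607.26538.

\bibitem{w} F.~Wang, A formula related to CMV matrices and Szeg\H{o} cocycles,
arXiv:1804.02091.

\end{thebibliography}

\end{document}
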